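\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\def\OO{{\mathcal O}}
\def\CC{{\mathbb C}}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition/notation}[theorem]{Definition/Notation}

\begin{document}

\title{A short proof of the Castelnuovo-Schottky Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setlength{\parskip}{.1 in}

\section{Introduction}

This note gives an elementary proof of the theorem of Pareschi and Popa \cite{pp} which recognizes Jacobians, among principally polarized abelian varieties (ppav's), by means of a finite set of points. The only tools are basic properties of line bundles on abelian varieties and the classical theory of the Jacobian of a curve. No other characterization of Jacobians is assumed.

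Let $(A,\Theta)$ be a ppav of dimension $g$. It is \emph{irreducible} if the divisor $\Theta$ is. Following \cite{pp}, call a set $\Gamma\subset A$ of more than $g$ points \emph{theta-general} if, whenever $Y\subset\Gamma$ has $g$ elements and $p\in\Gamma\setminus Y$, some translate of $\Theta$ contains $Y$ but not $p$.

\begin{theoremalpha}[Castelnuovo-Schottky Lemma, \cite{pp}]\label{main}
Suppose that an irreducible $g$-dimensional ppav $(A,\Theta)$ contains a theta-general set $\Gamma$ of $n\ge g+2$ points which, for general $\alpha\in\widehat A$, imposes only $g+1$ conditions on $|\OO_A(2\Theta)\otimes\alpha|$. Then $(A,\Theta)$ is the Jacobian of a smooth curve with its canonical polarization, and $\Gamma$ lies on exactly one Abel-Jacobi curve $C\subset A$.
\end{theoremalpha}

The earlier proofs (\cite{pp}, \cite{gl}) come in two stages. An analysis of the loci in $\widehat A$ where subsets of $\Gamma$ impose dependent conditions produces a family of trisecants to the Kummer variety. One then quotes the Gunning-Welters criterion (\cite{gunning}, \cite{welters}), which rests in turn on Matsusaka's criterion \cite{matsusaka}.

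We simplify both stages. For distinct points $p,q,r\in A$, let $F(p,q,r)$ be the set of $s\in A$ such that the divisors
\begin{equation}\label{fay}
\Theta_{p+q}+\Theta_{r+s},\qquad \Theta_{p+r}+\Theta_{q+s},\qquad \Theta_{p+s}+\Theta_{q+r}
\end{equation}
lie in a pencil, where $\Theta_a=\Theta+a$. The first stage becomes the expansion of one $3\times 3$ determinant, which shows that $\dim F(p,q,r)>0$ for $p,q,r\in\Gamma$ (Proposition \ref{determinant}). The second stage is the following case of the Gunning-Welters criterion, which we prove directly.

\begin{theoremalpha}[Gunning, Welters]\label{criterion}
Let $p,q,r$ be distinct points of an irreducible ppav. If $F(p,q,r)$ has positive dimension, then it is an Abel-Jacobi curve.
\end{theoremalpha}

The idea is that, on a curve contained in $F(p,q,r)$, one point of a theta-section can be moved freely while the others stay fixed. This makes the Jacobian of the curve a direct factor of $(A,\Theta)$, and by irreducibility there is no other factor.

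The background facts, and the credit due to earlier work, are in \S2. Theorem \ref{criterion} is proved in \S3, and Theorem \ref{main} in \S4.

\section{Abel-Jacobi curves: preliminaries and related results}

\subsection{Notation and classical facts}
We work over $\CC$ (for other fields see Remark \ref{fields}). Throughout, $(A,\Theta)$ is an irreducible ppav and $\Theta$ is chosen symmetric, so that $x\in\Theta_a$ if and only if $a\in\Theta_x$. The \emph{theta-translates} $\Theta_a$ are pairwise distinct prime divisors, and each is the only member of its linear series. By the theorem of the square, the linear equivalence class of $\Theta_a+\Theta_b$ depends only on $a+b$. The series $|\OO_A(2\Theta)\otimes\alpha|$ are the series $|\Theta+\Theta_z|$, with $z\in A$.

\begin{definition}
An \emph{Abel-Jacobi curve} is a smooth irreducible curve $C\subset A$ such that the homomorphism $J(C)\to A$, $[x-y]\mapsto x-y$, is an isomorphism of ppav's. Under this isomorphism the inclusion of $C$ is an Abel-Jacobi embedding.
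\end{definition}

For $g=1$ both theorems hold trivially, the curve being $A$ itself. From now on $g\ge 2$.

Let $X$ be a smooth projective curve of genus $h\ge 1$, let $(J,\Xi)$ be its Jacobian, with $J=\Pic^0(X)$, and let $j:X\to J$ be an Abel-Jacobi embedding. We will use the autoduality of $J$ and Riemann's theorem, in the following form (cf. \cite{acgh} Ch.~I, \cite{bl} Ch.~11, \cite{milne} \S6).
\begin{itemize}
\item[(J1)] The map $j^*:\Pic^0(J)\to\Pic^0(X)=J$ is an isomorphism, with inverse $c\mapsto\OO_J(\Xi_c-\Xi)$.
\item[(J2)] The line bundle $L_c=j^*\OO_J(\Xi_c)$ has degree $h$. For $x\in X$, one has $j(x)\in\Xi_c$ if and only if $h^0(L_c(-x))>0$.
\end{itemize}

\subsection{Abel-Jacobi curves through two points}
An Abel-Jacobi curve can be recovered from the theta-translates through two of its points.

\begin{lemma}\label{twopoints}
Let $q,r$ be distinct points of an Abel-Jacobi curve $C\subset A$, and assume that the set
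$$V_{q,r}(C):=\{a\in A \mid q,r\in\Theta_a \text{ and } C\not\subset\Theta_a\}$$
is non-empty. Then:
\begin{enumerate}
\item A point $y\in A$ lies on $C$ if and only if $q+r-y\in\Theta_a$ for all $a\in V_{q,r}(C)$.
\item If $C'$ is an Abel-Jacobi curve through $q$ and $r$ such that $V_{q,r}(C')$ meets $V_{q,r}(C)$, then $C'=C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $A$ with $\Pic^0(C)$ and put $L_a=\OO_C(\Theta_a)$. By (J1) we have $L_{a+b}=L_a\otimes b$, so $a\mapsto L_a$ is an isomorphism from $A$ to $\Pic^g(C)$. Hence
$$W=\{a\in A\mid L_a\cong\OO_C(q+r+E)\text{ for some } E\in C^{(g-2)}\}$$
is closed and irreducible. It contains $V_{q,r}(C)$, and by (J2) it is contained in $\Theta_q\cap\Theta_r$. Since $V_{q,r}(C)$ is non-empty and open in $\Theta_q\cap\Theta_r$, it is irreducible, with closure $W$.

(1) The line bundle $M=\OO_C(r)\otimes(y-r)$ has degree $1$, and $y\in C$ if and only if $h^0(M)>0$. For $a\in W$ and $E$ as above, (J2) and Riemann-Roch give
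\begin{align*}
q+r-y\in\Theta_a &\iff q\in\Theta_{a+y-r}\iff h^0(M(E))>0\\
&\iff h^0(\omega_C\otimes M^{-1}(-E))>0.
\end{align*}
The first condition is closed in $a$. So it holds on $V_{q,r}(C)$ if and only if the last one holds for every $E\in C^{(g-2)}$, that is, if and only if $h^0(\omega_C\otimes M^{-1})\ge g-1$. By Riemann-Roch this means $h^0(M)>0$.

(2) Two irreducible open subsets of $\Theta_q\cap\Theta_r$ which meet have the same closure. By (1), this closure determines the curve.
\end{proof}

\subsection{Relationship with earlier work}
Nothing in this subsection is used in the proofs. From \cite{pp} we take the idea of testing $\Gamma$ against sums of two theta-translates, and that of parametrizing trisecants by the theta-translates through $g-1$ points of $\Gamma$. The conclusions of Proposition \ref{determinant}, and the relation $a_1+p_2=a_2+p_1$ in its proof, appear in Lemma 5.1 and Theorem 5.2 of \cite{pp}. The determinant replaces the study of dependence loci by which they are obtained there.

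Gulbrandsen and Lahoz \cite{gl} carry out that study scheme-theoretically, with the Fourier-Mukai transform. They also treat non-reduced $\Gamma$, which we do not consider. They mention that the argument of \cite{pp} can be simplified by quoting Krichever's solution of the trisecant conjecture \cite{krichever}, a much deeper result. Grushevsky \cite{grushevsky} starts, as we do, from a linear relation with coefficients depending on a point of $A$. He reaches trisecants quickly by differentiating it, but under a different general position hypothesis, and he too concludes with the Gunning-Welters criterion.

For four points of an Abel-Jacobi curve, the condition on the divisors (\ref{fay}) is Fay's identity \cite{fay}. The passage from this identity to incidences, as in Corollary \ref{exchange}, is classical, and so is the geometry of $\Theta_q\cap\Theta_r$ behind Lemma \ref{twopoints} (cf. \cite{mumford}, Lecture IV). The idea of letting the points $p,q,r$ move, as in Lemma \ref{transitivity}, goes back to the best of our recollection to Welters \cite{welters}. Finally, the homomorphisms $i$ and $u$ of \S3.2 are those of Matsusaka's criterion, which concerns $i\circ u$. We compute $u\circ i$ instead, after which a standard splitting argument suffices.

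\section{Fay quadruples and the trisecant criterion}

\subsection{Changing the three base points}

\begin{definition/notation}
We call $(p,q,r,s)\in A^4$ a \emph{Fay quadruple} if the three linearly equivalent divisors (\ref{fay}) lie in a pencil, i.e. if their equations are linearly dependent.\footnote{By Riemann's addition formula, this says that the Kummer images of $\zeta+p$, $\zeta+q$, $\zeta+r$ are collinear, where $2\zeta=s-p-q-r$. We will not need this interpretation.} The condition is closed, and symmetric in the four points. It holds when two of the points coincide, because two of the divisors then coincide. Thus $F(p,q,r)$ is a closed set containing $p$, $q$ and $r$. When the four points are distinct, no two of the divisors have a common component, and the condition says that each lies in the pencil spanned by the other two.
\end{definition/notation}

In the rest of this section we fix distinct points $p,q,r\in A$, and write $F=F(p,q,r)$.

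\begin{lemma}\label{transitivity}
Any four points of $F$ form a Fay quadruple.
\end{lemma}

\begin{proof}
For $x\in A\setminus\{p,q\}$, consider the Cartier divisor
$$\delta(x)=(\Theta_{p+x}-\Theta_{q+x})|_{\Theta_{p+q}}$$
on the integral projective variety $\Theta_{p+q}$. We claim that, for $x,y\in A\setminus\{p,q\}$,
$$(p,q,x,y)\text{ is a Fay quadruple}\iff\delta(x)=\delta(y).$$
We may assume $x\ne y$. The equality $\delta(x)=\delta(y)$ says that $\Theta_{p+x}+\Theta_{q+y}$ and $\Theta_{p+y}+\Theta_{q+x}$ cut the same divisor on $\Theta_{p+q}$, i.e. that their equations are proportional there. Equivalently, some member of the pencil they span contains $\Theta_{p+q}$. Such a member can only be $\Theta_{p+q}+\Theta_{x+y}$, since the residual divisor is linearly equivalent to $\Theta_{x+y}$. This proves the claim.

It follows that $F(p,q,x)=F$ for every $x\in F\setminus\{p,q\}$. By symmetry, $F$ is unchanged when any one of its three base points is replaced by a point of $F$ different from the other two. Every triple of distinct points $x,y,z\in F$ is reached after at most three such replacements. Hence $F(x,y,z)=F$, which is the assertion.
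\end{proof}

\begin{corollary}\label{exchange}
Let $C\subset F$ be an irreducible curve. Let $\Theta_a$ contain two distinct points $x,x'\in C$, but not all of $C$. Then $x+x'-y\in\Theta_a$ for every $y\in F$.
\end{corollary}

\begin{proof}
We may assume $y\ne x,x'$. Choose $z\in C\setminus\Theta_a$ different from $y$. The point $a+y$ lies on $\Theta_{x+y}+\Theta_{x'+z}$ and on $\Theta_{x'+y}+\Theta_{x+z}$. By Lemma \ref{transitivity}, it therefore lies on $\Theta_{z+y}+\Theta_{x+x'}$. It is not on $\Theta_{z+y}$, because $z\notin\Theta_a$. So $a+y\in\Theta_{x+x'}$, as required.
\end{proof}

\subsection{Moving one point of a theta-section}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $C\subset F$ be an irreducible curve, with normalization $f:X\to C\subset A$. We identify the smooth points of $C$ with their preimages in $X$. Let $(J,\Xi)$ be the Jacobian of $X$; it is non-zero, as $A$ contains no rational curves. We have homomorphisms
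$$i:J\to A,\quad [x-y]\mapsto f(x)-f(y),\qquad\quad u:A\to J,\quad b\mapsto f^*\OO_A(\Theta_b-\Theta).$$

\noindent\emph{Step 1: $u\circ i$ is the identity of $J$.}
Fix a general $a\in A$. By generic smoothness, $\Theta_a$ meets $C$ transversally in $d=C\cdot\Theta\ge1$ distinct smooth points $x_1,\dots,x_d$. For $y\in C$, put $b=a+y-x_1$. Then $\Theta_b$ contains $y$, because $x_1\in\Theta_a$. It also contains $x_k$ for each $k\ge 2$, because $x_1+x_k-y\in\Theta_a$ by Corollary \ref{exchange}.

Now take $y$ general. Then $y$ is a smooth point different from the $x_k$. Moreover $C\not\subset\Theta_b$, since this open condition holds for $y=x_1$. As $f^*\Theta_b$ has degree $d$, we have found all of its points:
$$f^*\Theta_a=x_1+x_2+\dots+x_d,\qquad f^*\Theta_b=y+x_2+\dots+x_d.$$
Subtracting, we get $u(y-x_1)=[y-x_1]$. Let $j:X\to J$ be the embedding $y\mapsto[y-x_1]$. We have shown that $u\circ i$ fixes a general point of $j(X)$. Hence it fixes all points of $j(X)$, and these generate $J$.

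\noindent\emph{Step 2: $C$ is an Abel-Jacobi curve.}
By Step 1, $i$ is an embedding and $A=i(J)\times N$, where $N=\ker u$ is an abelian subvariety. The maps $f$ and $i\circ j$ differ by a translation, and translations act trivially on $\Pic^0(A)$. Thus $u(b)=j^*i^*\OO_A(\Theta_b-\Theta)$, and (J1) gives
\begin{equation}\label{polarization}
i^*\OO_A(\Theta_b-\Theta)\cong\OO_J(\Xi_{u(b)}-\Xi)\qquad\text{for all } b\in A.
\end{equation}
For $b\in N$ the right hand side is trivial. So $\OO_A(\Theta)$ has the same restriction to all the fibres $i(J)\times\{b\}$, and by the seesaw principle it is the exterior product of line bundles on the two factors. By the K\"unneth formula,
$$\Theta=D\times N+i(J)\times D',$$
with $D$ and $D'$ effective and ample on $i(J)$ and $N$ respectively. Since $\Theta$ is irreducible and $J\neq 0$, this forces $N=0$. Hence $i$ is an isomorphism. Taking $b=i(c)$ in (\ref{polarization}) shows that $i^*\Theta$ and $\Xi$ define the same polarization. Finally $f$, being a translate of $i\circ j$, is an embedding.

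\noindent\emph{Step 3: $F=C$.}
We now know that $d=g\ge 2$, and the set $V_{x_1,x_2}(C)$ is non-empty since it contains $a$. By Corollary \ref{exchange} and Lemma \ref{twopoints}(1), every point of $F$ lies on $C$.
\end{proof}

\section{Proof of the Castelnuovo-Schottky Lemma}

\subsection{A determinant attached to $g+2$ points}
The hypotheses on $\Gamma$ enter only through the following statement.

\begin{proposition}\label{determinant}
Let $\Gamma\subset A$ be a theta-general set of $g+2$ points which imposes dependent conditions on $|\Theta+\Theta_z|$ for general $z\in A$. Then:
\begin{enumerate}
\item Every subset of $g$ points of $\Gamma$ is of the form $\Gamma\cap\Theta_a$.
\item For any distinct $p_1,p_2,p_3\in\Gamma$, the set $F(p_1,p_2,p_3)$ has positive dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
We lift points of $A$ to the universal cover $\CC^g$, keeping their names. Let $\theta$ be a theta function with divisor $\Theta$, and put
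$$m(a,p)=\theta(p-a)\,\theta(z-a-p).$$
As a function of $p$, this is a section of $\OO_A(\Theta+\Theta_z)$, with a factor of automorphy that does not depend on $a$. As a function of $z$, it vanishes identically if $p\in\Theta_a$, and otherwise has divisor $\Theta_{a+p}$. By hypothesis, for general $z$ there are numbers $c_p=c_p(z)$, not all zero, such that
\begin{equation}\label{relation}
\sum_{p\in\Gamma}c_p\,m(a,p)=0\qquad\text{for all } a.
\end{equation}

(1) For each ordered pair of distinct points $p,q\in\Gamma$, choose a translate $\Theta_a$ containing $\Gamma\setminus\{p,q\}$ but not $p$. For general $z$, relation (\ref{relation}) becomes
$$c_p\,m(a,p)+c_q\,m(a,q)=0,\qquad\text{with } m(a,p)\ne0.$$
If one coefficient $c_q$ vanished, then all of them would. So none vanishes, and therefore $m(a,q)\neq0$. Thus $\Gamma\cap\Theta_a=\Gamma\setminus\{p,q\}$.

(2) Let $T=\Gamma\setminus\{p_1,p_2,p_3\}$, and let $H=\bigcap_{t\in T}\Theta_t$ be the set of $a$ such that $T\subset\Theta_a$. By (1) there are points $a_1,a_2,a_3\in H$, necessarily distinct, with $\Gamma\cap\Theta_{a_k}=T\cup\{p_k\}$. Given $a\in H$, write $m_{kl}=m(a_k,p_l)$ and $m_l=m(a,p_l)$. By (\ref{relation}), for general $z$ the matrix
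$$\begin{pmatrix}0&m_{12}&m_{13}\\ m_{21}&0&m_{23}\\ m_1&m_2&m_3\end{pmatrix}$$
annihilates the non-zero vector $(c_{p_1},c_{p_2},c_{p_3})$. Its determinant therefore vanishes identically in $z$:
\begin{equation}\label{det}
m_1m_{12}m_{23}+m_2m_{13}m_{21}-m_3m_{12}m_{21}=0.
\end{equation}

First take $a=a_3$. Then (\ref{det}) reads $m_{31}m_{12}m_{23}=-m_{32}m_{13}m_{21}$, and none of the six factors is identically zero. The prime divisor $\Theta_{a_1+p_2}$ of $m_{12}$ must occur on the right, so $a_1+p_2$ is one of the points
$$a_3+p_2,\qquad a_1+p_3,\qquad a_2+p_1$$
of $A$. The first two are impossible. Hence $a_1+p_2=a_2+p_1$, and we choose the lift of $a_2$ so that this holds in $\CC^g$. Put $e=a_1-p_1=a_2-p_2$.

Now $m_{21}=\lambda m_{12}$ for a constant $\lambda\neq 0$. Dividing (\ref{det}) by $m_{12}$ we get, for every $a\in H$,
\begin{equation}\label{threeterms}
m_1m_{23}+\lambda\, m_2m_{13}-\lambda\, m_3m_{12}=0.
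\end{equation}
Write $a=e+s$ and $z=e+w$. The three terms of (\ref{threeterms}) are constant multiples of the three functions of $w$
$$\theta(w-s-p_k)\,\theta(w-p_l-p_{l'}),\qquad\{k,l,l'\}=\{1,2,3\}.$$
These are the equations of the divisors (\ref{fay}) for the quadruple $(p_1,p_2,p_3,s)$. If $a\notin\Theta_{p_1}$, the first constant is non-zero, so the quadruple is a Fay quadruple.

Thus $F(p_1,p_2,p_3)$ contains a translate of $H\setminus\Theta_{p_1}$. This open subset of $H$ is non-empty, as it contains $a_2$. It has positive dimension, because $H$ is an intersection of $g-1$ divisors in $A$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{determinant} applies to every subset of $g+2$ points of $\Gamma$. Together with Theorem \ref{criterion}, it shows that for any distinct $p,q,r\in\Gamma$ the set $F(p,q,r)$ is an Abel-Jacobi curve through $p$, $q$ and $r$. In particular $(A,\Theta)$ is a Jacobian.

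Fix $p,q,r$ and let $C=F(p,q,r)$. Let $t$ be any other point of $\Gamma$, and let $C'=F(t,q,r)$. Choose a subset of $g+2\ge4$ points of $\Gamma$ containing $p,q,r,t$. Proposition \ref{determinant}(1) provides a translate $\Theta_a$ which contains $q$ and $r$, and misses both $p$ and $t$. Then $a\in V_{q,r}(C)\cap V_{q,r}(C')$, so $C'=C$ by Lemma \ref{twopoints}(2). Hence $t\in C$, which proves that $\Gamma\subset C$.

If $C''$ is any Abel-Jacobi curve containing $\Gamma$, the same point $a$ lies in $V_{q,r}(C'')$, because $p\notin\Theta_a$. So $C''=C$, again by Lemma \ref{twopoints}(2).
\end{proof}

\begin{remark}\label{fields}
The argument works over any algebraically closed field, with two adjustments.

(a) In Step 1 of \S3.2, the schemes $C\cap\Theta_a$ are the fibres of the difference map $C\times\Theta\to A$, so we need this map to be generically \'etale. If it were not, a non-zero invariant vector field would be tangent to $\Theta$ everywhere. That vector field would lie in the Lie algebra of the kernel of the polarization, which is trivial.

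(b) In Proposition \ref{determinant}, consider on $A\times A$, with coordinates $(z,v)$, the divisor $D_a=\{v\in\Theta_a\}+\{z-v\in\Theta_a\}$. Its line bundle is $\OO(D_0)\otimes{\rm pr}_1^*\OO_A(\Theta_a-\Theta)$. Define $m(a,p)$ as the restriction to $A\times\{p\}$ of an equation of $D_a$. Then (\ref{det}) and (\ref{threeterms}) are identities between sections of line bundles on $A$, with the same divisors as before.
\end{remark}

\end{document}
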